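\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\AK}{\mathcal{AK}}
\newcommand{\BM}{\mathcal{BM}}
\renewcommand{\epsilon}{\varepsilon}

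\begin{document}

\title{An exact formula for the Hofer distance between billiard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hofer distance between the billiard ball maps of any two smooth convex plane tables of positive curvature: it equals the oscillation of the difference of their chord length functions. This replaces an upper bound of Berezovik, Kliakhandler, Ostrover and Polterovich by an identity, shows that their constant is optimal, and yields a reverse inequality of optimal order. We deduce that the closure of the set of billiard ball maps in the Hofer completion is homeomorphic to the space of all marked convex curves, and we answer three of their questions. Finally, we show that billiards in $\R^n$ define points of a Hofer completion associated with the space of oriented lines, where the distance is twice the sum of the two one-sided Hausdorff distances.
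\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the distance between two convex billiards in Hofer's metric~\cite{Hofer}. Let $\gamma\colon S^1=\R/\Z\to\R^2$ be the arc-length parametrization of a smooth closed convex curve of length $1$ and positive curvature. Its billiard ball map $\psi_\gamma$ is an area-preserving diffeomorphism of the annulus $A=S^1\times(-1,1)$, generated by the \emph{chord length function}
\[
F_\gamma(q,Q)=\|\gamma(q)-\gamma(Q)\|.
\]
Berezovik, Kliakhandler, Ostrover and Polterovich~\cite[Theorem 3.1]{BKOP} proved that the Hofer distance between two such maps satisfies
\begin{equation}\label{eq:old}
d_H(\psi_\alpha,\psi_\beta)\le 4\,d_B(\alpha,\beta),
\end{equation}
where $d_B$ is the length metric on tables induced by the uniform distance. They used \eqref{eq:old} to place polygonal billiards in the Hofer completion. We know of no earlier lower bound for $d_H$ in terms of the geometry of the tables.

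Our main result (Theorem~\ref{thm:main}) is that for every pair of tables
\begin{equation}\label{eq:new}
d_H(\psi_\alpha,\psi_\beta)=\max\,(F_\alpha-F_\beta)-\min\,(F_\alpha-F_\beta).
\end{equation}
It follows that $d_B$ can be replaced in \eqref{eq:old} by the uniform distance, that the constant $4$ is attained, and that there is a reverse inequality (Theorem~\ref{thm:compare}). The latter is linear for tables of area bounded below and quadratic in general, and the quadratic order cannot be improved.

Next, we describe all Hofer limits of billiard ball maps. They form a compact set, which is homeomorphic to the space of all marked convex curves of length $1$ up to rigid motions, and \eqref{eq:new} holds on this set (Theorem~\ref{thm:completion}). In particular, distinct polygons give distinct points of the completion, their distance is a semi-algebraic function of the vertices, and every convex curve is the limit of a $d_B$-Cauchy sequence of tables. This answers Questions 6.1, 6.2 and 6.7 of~\cite{BKOP} affirmatively.

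The method also works in higher dimensions, if one lets the billiard act on oriented lines. Every compact convex set in $\R^n$ then defines a point of a Hofer completion. The distance between two such points is twice the sum of the one-sided Hausdorff distances between the sets, and Minkowski interpolation is a minimizing geodesic (Theorem~\ref{thm:lines}).

Formulas of the type \eqref{eq:new} go back to Bialy and Polterovich~\cite{BP}, who interpolated generating functions linearly to show that Hofer's metric is flat near the identity. The closest results we know are due to Siburg~\cite{Siburg} and to Iturriaga and S\'anchez-Morgado~\cite{ISM}. They give the analogue of \eqref{eq:new} in a $C^1$-small neighborhood of a twist map with prescribed smooth behavior at the boundary. For graphs of exact $1$-forms over a closed manifold a global formula is due to Milinkovi\'c~\cite{Mil}; see also \cite{CN,CFP} for the related monotonicity statement. These results do not apply here: our tables need not be close, billiard ball maps are singular at $\partial A$, and their graphs are not compact. Our upper bound uses the same linear interpolation. For the lower bound we avoid the boundary altogether. We follow closed curves inside $A$ along an arbitrary path, and then recover the chord length function from the minimax values attached to these curves.

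The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the results that we quote. Formula \eqref{eq:new} is proved in Section~\ref{sec:main} and compared with geometric distances in Section~\ref{sec:compare}. Section~\ref{sec:completion} treats general convex curves, and Section~\ref{sec:lines} treats higher dimensions. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We mostly keep the notation of \cite{BKOP}, and write $\osc f=\sup f-\inf f$. For the standard facts on support functions used below see \cite{Schneider}.

\begin{definition}
A \emph{billiard table} is a counterclockwise arc-length parametrization $\gamma\colon S^1\to\R^2$ of a smooth closed convex curve of length $1$ and positive curvature. We denote the set of tables by $\B$, and the area enclosed by $\gamma$ by $|\gamma|$. Put
\[
d_0(\alpha,\beta)=\max_{q}\|\alpha(q)-\beta(q)\|,\qquad
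d_B(\alpha,\beta)=\inf\int_0^1\max_q\|\partial_s\gamma_s(q)\|\,ds,
\]
where $\gamma_s$ runs over smooth paths in $\B$ from $\alpha$ to $\beta$. Finally, let
\[
\rho(\alpha,\beta)=\min_{E\in\SE(2)}d_0(\alpha,E\beta),
\]
where $\SE(2)$ is the group of orientation-preserving isometries of the plane.
\end{definition}

Clearly $\rho\le d_0\le d_B$. The \emph{billiard ball map} $\psi_\gamma\colon A\to A$, $(q,p)\mapsto(Q,P)$, is defined by $p=-\partial_qF_\gamma(q,Q)$ and $P=\partial_QF_\gamma(q,Q)$.

It is convenient to work in a more general phase space. Let $N$ be a round sphere of dimension $m\ge1$, let $0<a\le\infty$, and put
\[
U=\{(q,p)\in T^*N:\ |p|<a\},\qquad \lambda=p\,dq,\qquad\omega=d\lambda .
\]
The annulus $A$ is the case $N=\R/\Z$, $a=1$.

\begin{definition}\label{def:hofer}
A smooth path $\psi_s$, $s\in[0,1]$, of symplectomorphisms of $U$ is \emph{generated} by a smooth bounded function $H\colon[0,1]\times U\to\R$ if $\partial_s\psi_s=X_s\circ\psi_s$ and $i_{X_s}\omega=-dH_s$. Its \emph{Hofer length} is $l_H=\int_0^1\osc H_s\,ds$. For $U=A$ the path is called \emph{Hamiltonian} if $\psi$ and $H$ extend continuously to $[0,1]\times\bar A$, with $\psi_s$ the identity and $H_s=0$ on $\partial A$. The \emph{Hofer distance} $d_H$ is the infimum of the lengths of Hamiltonian paths between two maps.
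\end{definition}

Let $\BM$ be the set of maps that can be joined by a Hamiltonian path to the billiard ball map of the disc. Then $d_H$ is a metric on $\BM$ \cite[Remark 2.9]{BKOP}, and $\overline{\BM}$ denotes the completion.

\begin{definition}\label{def:twist}
Let $\Sigma$ be the complement of the diagonal in $N\times N$. A continuous function $F\colon N\times N\to\R$, which vanishes on the diagonal and is smooth on $\Sigma$, is a \emph{twist function} for $U$ if the following conditions hold.
\begin{itemize}
\item[(T1)] The maps $\ell_F^-(q,Q)=(q,-d_qF)$ and $\ell_F^+(q,Q)=(Q,d_QF)$ are diffeomorphisms of $\Sigma$ onto $U$.
\item[(T2)] The derivative of $F(\cdot,Q)$ at $q$ along the unit vector pointing away from $Q$ tends to $a$, uniformly as $\dist(q,Q)\to0$.
\end{itemize}
We put $\psi_F=\ell_F^+\circ(\ell_F^-)^{-1}$ and $S_F=F\circ(\ell_F^-)^{-1}$.
\end{definition}

Since $(\ell_F^+)^*\lambda-(\ell_F^-)^*\lambda=dF$, we have
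\begin{equation}\label{eq:exact}
\psi_F^*\lambda-\lambda=dS_F .
\end{equation}
In particular, $\psi_F$ is a symplectomorphism of $U$.

We now recall the facts about generating functions that we need. Equip $J^1N=T^*N\times\R$ with the contact form $dz-\lambda$. A smooth function $G(Q,\xi)$ on a fiber bundle over $N$ \emph{generates} a Legendrian submanifold $\Lambda\subset J^1N$ if the fiber differential $d_\xi G$ vanishes transversally and $(Q,\xi)\mapsto(Q,d_QG,G)$ maps its zero set diffeomorphically onto $\Lambda$. We call $G$ \emph{quadratic at infinity} if the bundle is $N\times\R^k$ and $G$ differs from a non-degenerate quadratic form in $\xi$ by a function with bounded differential. In this case, for fixed $Q$ and large $T$, the space
\[
H_*(\{G(Q,\cdot)\le T\},\{G(Q,\cdot)\le -T\};\Z_2)
\]
is one-dimensional. The \emph{minimax value} $c(G,Q)$ is the infimum of those $t$ for which its generator can be represented in $\{G(Q,\cdot)\le t\}$.

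\begin{theorem}\label{thm:gf}
All generating functions below are quadratic at infinity.
\begin{itemize}
\item[(a)] \textup{(Chekanov \cite{Chekanov}; for Lagrangians see Sikorav \cite{Sikorav} and Th\'eret \cite{Theret}.)} Let $\Lambda_s$, $s\in[0,1]$, be a smooth isotopy of closed Legendrian submanifolds of $J^1N$, and let $G$ generate $\Lambda_0$. Then there is a smooth family $G_s$ generating $\Lambda_s$, where $G_0$ is obtained from $G$ by adding a non-degenerate quadratic form in new variables and composing with a fiberwise diffeomorphism.
\item[(b)] \textup{(Viterbo \cite{Viterbo}.)} The number $c(G,Q)$ is a critical value of $G(Q,\cdot)$, and it is not changed by the two operations in \textup{(a)}. If the quadratic form is negative definite, then $c(G,Q)=\max G(Q,\cdot)$.
\item[(c)] \textup{(\cite[Lemma 4.7]{Viterbo}.)} Let $G_s$ be a smooth family and $\mu$ a smooth function on $[0,1]$. If $\partial_sG_s\ge-\mu(s)$ at all critical points of $G_s(Q,\cdot)$, then $c(G_1,Q)\ge c(G_0,Q)-\int_0^1\mu\,ds$.
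\end{itemize}
\end{theorem}

\section{A formula for the Hofer distance}\label{sec:main}

\begin{theorem}\label{thm:main}
For any two billiard tables $\alpha,\beta$,
\[
d_H(\psi_\alpha,\psi_\beta)=\osc\,(F_\alpha-F_\beta),
\]
and there is a Hamiltonian path of exactly this length between $\psi_\alpha$ and $\psi_\beta$.
\end{theorem}

We shall deduce this from a statement about twist functions. Note that its first part imposes no condition on the path at the boundary of $U$.

\begin{theorem}\label{thm:twist}
Let $F_0,F_1$ be twist functions for $U$.
\begin{itemize}
\item[(a)] Every path from $\psi_{F_0}$ to $\psi_{F_1}$ which is generated by a bounded function has length at least $\osc(F_1-F_0)$.
\item[(b)] Suppose that $F_s=(1-s)F_0+sF_1$ is a twist function for every $s\in[0,1]$. Then the path $\psi_{F_s}$ is generated by $H_s=(F_0-F_1)\circ(\ell^+_{F_s})^{-1}$, and its length is $\osc(F_1-F_0)$. Moreover, $H_s(q,p)\to0$ uniformly as $|p|\to a$.
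\end{itemize}
\end{theorem}

Two lemmas are needed for part (a). Call a smooth function $g\colon N\to\R$ \emph{admissible} if $|dg|<a$ everywhere. The graph $\Gamma_g$ of $dg$ is then a closed Lagrangian submanifold of $U$. For a twist function $F$ consider the Lax--Oleinik operator
\[
R_Fg(Q)=\max_{q\in N}\big(g(q)+F(q,Q)\big).
\]
The first lemma says that this operator determines $F$.

\begin{lemma}\label{lem:recover}
For every $q_0\in N$ there are admissible functions $g_j$ such that $R_Fg_j(Q)\to F(q_0,Q)$ for every twist function $F$ and every $Q\in N$.
\end{lemma}

\begin{proof}
If $a=\infty$, take $g_j=-j\varphi$, where $\varphi\ge0$ is smooth and vanishes only at $q_0$, and use the continuity of $F$. If $a<\infty$, then $F(\cdot,Q)$ is $a$-Lipschitz by (T1). Hence $F(q,Q)-a\dist(q,q_0)$ is maximal at $q=q_0$. It suffices to take admissible functions converging uniformly to $-a\dist(\cdot,q_0)$.
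\end{proof}

The second lemma identifies $R_Fg$ with a minimax value. For convex Hamiltonians such an identification goes back to Joukovskaia \cite{Jouk}.

\begin{lemma}\label{lem:selector}
Let $F$ be a twist function and let $g$ be admissible. Then the Legendrian submanifold
\[
\Lambda(F,g)=\big\{\big(\psi_F(x),\,g(q)+S_F(x)\big):\ x=(q,dg(q)),\ q\in N\big\}
\]
has a generating function $G$, quadratic at infinity, with $c(G,Q)=R_Fg(Q)$ for all $Q$. Moreover, every point $(Q,P,z)\in\Lambda(F,g)$ satisfies $z\le R_Fg(Q)$.
\end{lemma}

\begin{proof}
Consider $W(q,Q)=g(q)+F(q,Q)$ on the bundle $\Sigma\to N$, $(q,Q)\mapsto Q$. The equation $d_qW=0$ means that $\ell_F^-(q,Q)\in\Gamma_g$. By (T1) it is satisfied transversally, and $W$ generates $\Lambda(F,g)$. The $z$-coordinates of the points of $\Lambda(F,g)$ over $Q$ are thus values of $W(\cdot,Q)$, which proves the last assertion.

By (T2) and admissibility, there is $r_0>0$ such that $W(\cdot,Q)$ has positive derivative in the direction away from $Q$ whenever $0<\dist(q,Q)\le r_0$. In particular, the maximum of $W(\cdot,Q)$ on $N$ is not attained at $Q$. So $R_Fg(Q)$ is the largest critical value of $W(\cdot,Q)$ on $N\setminus\{Q\}$.

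Identify $N$ with the unit sphere in $\R^{m+1}$ by a homothety. Let $\st_Q\colon Q^\perp\to N\setminus\{Q\}$ be the inverse stereographic projection; it takes rays from the origin to geodesics running towards $Q$. Write $\xi\in\R^{m+1}$ as $\xi=\eta+tQ$ with $\eta\in Q^\perp$, and put
\[
G'(Q,\xi)=W(\st_Q(\eta),Q)-t^2 .
\]
This function also generates $\Lambda(F,g)$. The derivative of its first term along $\xi$ is negative for large $\|\eta\|$, by the choice of $r_0$, and it is bounded for bounded $\eta$. The derivative of the second term along $\xi$ is $-2t^2$. Hence there is $r>0$ such that the radial derivative $\partial_{\rm rad}G'$ is negative for all $Q$ and all $\|\xi\|\ge r$.

Choose $C>0$ with $G'\ge-C\|\xi\|^2$ for $r\le\|\xi\|\le2r$. Choose a smooth non-increasing function $\kappa$ of $\|\xi\|$ which equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. Put $G=\kappa G'-(1-\kappa)C\|\xi\|^2$. For $\|\xi\|\ge r$,
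\[
\partial_{\rm rad}G=\kappa\,\partial_{\rm rad}G'-2(1-\kappa)C\|\xi\|+\kappa'\cdot(G'+C\|\xi\|^2)<0 .
\]
Therefore $G$ and $G'$ have the same fiber critical points and agree near them. So $G$ generates $\Lambda(F,g)$, and it equals $-C\|\xi\|^2$ outside a compact set. By Theorem~\ref{thm:gf}(b), $c(G,Q)$ is the largest critical value of $G(Q,\cdot)$, which is $R_Fg(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
For any smooth path $\psi_s$ with vector field $X_s$, Cartan's formula gives
\begin{equation}\label{eq:cartan}
\partial_s(\psi_s^*\lambda)=\psi_s^*\big(i_{X_s}\omega+d(\lambda(X_s))\big).
\end{equation}

\emph{(a) The lower bound.} Let $\psi_s$ be a path from $\psi_{F_0}$ to $\psi_{F_1}$ generated by $H$. Put $I_+=\int_0^1\sup H_s\,ds$ and $I_-=\int_0^1\inf H_s\,ds$, and define functions on $U$ by
\[
S_s=S_{F_0}+\int_0^s\big(\lambda(X_t)-H_t\big)\circ\psi_t\,dt .
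\]
By \eqref{eq:exact} and \eqref{eq:cartan}, $dS_s=\psi_s^*\lambda-\lambda$. Since $U$ is connected, $S_1=S_{F_1}+b$ for a constant $b$.

Let $g$ be admissible, and define embeddings $j_s\colon N\to J^1N$ by
\[
j_s(q)=\big(\psi_s(x),\,g(q)+S_s(x)\big),\qquad x=(q,dg(q)).
\]
They are Legendrian because $dS_s=\psi_s^*\lambda-\lambda$. The image of $j_0$ is $\Lambda(F_0,g)$, and the image of $j_1$ is $\Lambda(F_1,g)$ shifted by $b$ in the $z$-direction. By the definition of $S_s$,
\begin{equation}\label{eq:speed}
(dz-\lambda)(\partial_sj_s)=-H_s(\psi_s(x)).
\end{equation}

Apply Theorem~\ref{thm:gf}(a) to this isotopy and to the function that Lemma~\ref{lem:selector} provides for $\Lambda(F_0,g)$. We obtain a family $G_s$ with $c(G_0,Q)=R_{F_0}g(Q)$. Let $(Q_s,\xi_s)$ be the fiber critical point of $G_s$ which corresponds to $j_s(q)=(Q_s,P_s,z_s)$. Differentiating $z_s=G_s(Q_s,\xi_s)$ gives $\dot z_s-P_s\dot Q_s=\partial_sG_s$. By \eqref{eq:speed}, at all fiber critical points we therefore have
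\[
\partial_sG_s\ge-M(s),\qquad\text{where}\quad M(s)=\max_{\psi_s(\Gamma_g)}H_s .
\]
The function $M$ is continuous and $\int_0^1M\,ds\le I_+$. Approximating $M$ from above by smooth functions and using Theorem~\ref{thm:gf}(c), we get
\[
c(G_1,Q)\ge R_{F_0}g(Q)-I_+ .
\]
On the other hand, $c(G_1,Q)$ is a critical value of $G_1(Q,\cdot)$, that is, the $z$-coordinate of a point of $j_1(N)$ over $Q$. By Lemma~\ref{lem:selector} it is at most $R_{F_1}g(Q)+b$. Thus
\[
R_{F_0}g-I_+\le R_{F_1}g+b
\]
for every admissible $g$. The constant $b$ does not depend on $g$, so Lemma~\ref{lem:recover} yields $F_0-I_+\le F_1+b$ on $N\times N$.

Now apply this inequality to the reversed path $\psi_{1-s}$. It is generated by $-H_{1-s}$, and its constant is $-b$. We obtain $F_1+I_-\le F_0-b$. Altogether
\[
-I_+\le F_1-F_0+b\le-I_- ,
\]
and hence $\osc(F_1-F_0)\le I_+-I_-=l_H$.

\emph{(b) The linear path.} The following is the usual Hamilton--Jacobi computation, cf.\ \cite{BP,ISM} and \cite[Lemma 3.3]{BKOP}. The maps $(s,q,Q)\mapsto(s,\ell^\pm_{F_s}(q,Q))$ are diffeomorphisms of $[0,1]\times\Sigma$ onto $[0,1]\times U$. So $\psi_s=\psi_{F_s}$ and $H_s$ are smooth in all variables. For $x=(q,p)$ write $\psi_s(x)=(Q_s,P_s)$. Then $S_{F_s}(x)=F_s(q,Q_s)$, and
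\[
\partial_sS_{F_s}(x)=(F_1-F_0)(q,Q_s)+P_s\dot Q_s=\big(\lambda(X_s)-H_s\big)(\psi_s(x)).
\]
Differentiating \eqref{eq:exact} in $s$ and comparing with \eqref{eq:cartan} gives $i_{X_s}\omega=-dH_s$. Clearly $\osc H_s=\osc(F_1-F_0)$ for every $s$. Finally, diffeomorphisms are proper, so $(\ell^+_{F_s})^{-1}(Q,P)$ approaches the diagonal uniformly as $|P|\to a$. Since $F_0-F_1$ is continuous and vanishes on the diagonal, $H_s\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $\Sigma$ with $\{(q,Q)\in\R^2:\ 0<Q-q<1\}/\Z$, and let $\bar\Sigma$ be the corresponding closed cylinder. For a table $\gamma$, let $\varphi,\vartheta\in(0,\pi)$ be the angles which the chord from $\gamma(q)$ to $\gamma(Q)$ makes with $\gamma'(q)$ and $\gamma'(Q)$. Direct differentiation gives
\[
-\partial_qF_\gamma=\cos\varphi,\qquad\partial_QF_\gamma=\cos\vartheta,\qquad\partial_q\partial_QF_\gamma=\frac{\sin\varphi\,\sin\vartheta}{F_\gamma}.
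\]
Thus $F=F_\gamma$ has two properties:
\begin{itemize}
\item $\partial_q\partial_QF>0$ on $\Sigma$;
\item $-\partial_qF$ and $\partial_QF$ extend continuously to $\bar\Sigma$, and both equal $1$ for $Q=q$ and $-1$ for $Q=q+1$.
\end{itemize}
These properties are preserved by convex combinations, so they hold for $F_s=(1-s)F_\alpha+sF_\beta$. They imply that $Q\mapsto-\partial_qF_s$ and $q\mapsto\partial_QF_s$ are diffeomorphisms onto $(-1,1)$, which is (T1). The second property also gives (T2).

Moreover, the maps $(s,q,Q)\mapsto(s,\ell^\pm_{F_s}(q,Q))$ extend to continuous bijections $[0,1]\times\bar\Sigma\to[0,1]\times\bar A$. These are homeomorphisms by compactness, and they agree on $[0,1]\times\partial\bar\Sigma$. Hence $\psi_{F_s}$ extends continuously to $[0,1]\times\bar A$ as the identity on $\partial A$. By Theorem~\ref{thm:twist}(b) it is a Hamiltonian path of length $\osc(F_\alpha-F_\beta)$ from $\psi_\alpha$ to $\psi_\beta$. By Theorem~\ref{thm:twist}(a) no Hamiltonian path between these maps is shorter.
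\end{proof}

\begin{remark}
The dynamical application in \cite[Corollary 3.5]{BKOP} uses $d_B$ only through \eqref{eq:old}. So its hypothesis can be weakened: if the displacement energy of $X\subset A$ exceeds $n\osc(F_\alpha-F_\beta)$, then $\psi_\alpha^n(X)$ meets $\psi_\beta^n(X)$.
\end{remark}

\section{Comparison of \texorpdfstring{$d_H$}{the Hofer metric} with geometric distances}\label{sec:compare}

In this section we prove two estimates. No attempt is made to optimize the constants $10^{-3}$ and $14$.

\begin{theorem}\label{thm:compare}
For any two billiard tables $\alpha,\beta$, with $\rho=\rho(\alpha,\beta)$,
\begin{equation}\label{eq:twosided}
10^{-3}\,\rho\,\big(\rho+|\alpha|+|\beta|\big)\ \le\ d_H(\psi_\alpha,\psi_\beta)\ \le\ 4\rho .
\end{equation}
There are tables with $d_H(\psi_\alpha,\psi_\beta)=4\rho(\alpha,\beta)=4d_B(\alpha,\beta)>0$.
\end{theorem}

The left-hand inequality is attained up to a constant factor; see Proposition~\ref{prop:thin}.

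\begin{theorem}\label{thm:dB}
For any two billiard tables, $d_0(\alpha,\beta)\le d_B(\alpha,\beta)\le14\,d_0(\alpha,\beta)$.
\end{theorem}

We begin by measuring the length of a Minkowski interpolation. Put $\nu(\theta)=(\cos\theta,\sin\theta)$ and $\tau=\nu'$. Let $h_0(\theta),h_1(\theta)$ be the support functions of $\alpha,\beta$. The boundary points with outer normal $\nu(\theta)$ are $x_i=h_i\nu+h_i'\tau$, and $x_i'=(h_i+h_i'')\tau$. Choose smooth functions $q_0,q_1\colon\R\to\R$ with $\alpha\circ q_0=x_0$ and $\beta\circ q_1=x_1$. Then $q_i'=h_i+h_i''>0$ and $q_i(\theta+2\pi)=q_i(\theta)+1$.

\begin{lemma}\label{lem:mink}
Put $f=h_1-h_0$ and $w=f'-q_1+q_0$. Then $w$ is $2\pi$-periodic, $w'=-f$, and
\[
d_B(\alpha,\beta)\le\max\sqrt{f^2+w^2}.
\]
\end{lemma}

\begin{proof}
The first two assertions follow from the properties of $q_i$. Define $\gamma_s$ by
\[
\gamma_s\big((1-s)q_0(\theta)+sq_1(\theta)\big)=(1-s)x_0(\theta)+sx_1(\theta).
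\]
Differentiation in $\theta$ shows that $\gamma_s'=\tau(\theta)$ at this point. So $\gamma_s$ is a smooth path of tables from $\alpha$ to $\beta$. Differentiation in $s$ gives $\partial_s\gamma_s+(q_1-q_0)\tau=f\nu+f'\tau$, that is, $\partial_s\gamma_s=f\nu+w\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dB}]
Only the second inequality needs proof. Let $\delta=d_0(\alpha,\beta)$. Then $|f|\le\delta$, and hence $\osc w\le\pi\delta$. Replacing $\beta$ by $\beta_r=\beta(\cdot+r)$ and $q_1$ by $q_1-r$ adds $r$ to $w$. So for a suitable $r$, Lemma~\ref{lem:mink} gives
\[
d_B(\alpha,\beta_r)\le\sqrt{1+\pi^2/4}\;\delta\le2\delta .
\]
In particular, $d_0(\beta,\beta_r)\le3\delta$. Since $\beta_r$ depends only on $r$ modulo $1$, we may assume that $|r|\le1/2$. Sliding the parameter shows that $d_B(\beta_r,\beta)\le|r|$. It remains to prove that $d_0(\beta,\beta_r)\ge|r|/4$, for then $|r|\le12\delta$. By symmetry, let $r\ge0$.

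Suppose that $r\le1/3$. The average total curvature of an arc of length $r$ is $2\pi r$, so some such arc turns by at most $2\pi/3$. Its chord has length at least $r\cos(\pi/3)=r/2$.

Suppose that $1/3\le r\le1/2$. A convex curve of length $1$ has diameter at least $1/\pi$. Let the diameter be attained at $\beta(q),\beta(q+t)$, where $1/\pi\le t\le1/2$. Then $|t-r|\le1/2-1/\pi$, and
\[
\|\beta(q+r)-\beta(q)\|\ge\frac1\pi-|t-r|\ge\frac2\pi-\frac12>\frac18\ge\frac r4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\epsilon=d_H(\psi_\alpha,\psi_\beta)=\osc(F_\alpha-F_\beta)$.

\emph{(a) The upper bound.} By the triangle inequality $|F_\alpha-F_\beta|\le2d_0(\alpha,E\beta)$ for every $E\in\SE(2)$. Hence $\epsilon\le4\rho$.

To obtain equality, fix $0<t<1/(6\pi)$ and take
\[
h_0=\frac1{2\pi},\qquad q_0=\frac\theta{2\pi},\qquad h_1=\frac1{2\pi}+t\cos2\theta,\qquad q_1=\frac\theta{2\pi}-\frac{3t}2\sin2\theta .
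\]
Then $f=t\cos2\theta$ and $w=-\frac t2\sin2\theta$, so $d_B(\alpha,\beta)\le t$ by Lemma~\ref{lem:mink}. At multiples of $\pi/2$ we have $q_1=q_0$ and $x_i=h_i\nu$. Therefore $F_\beta-F_\alpha$ equals $2t$ at $(0,\frac12)$ and $-2t$ at $(\frac14,\frac34)$. Thus $4t\le\epsilon\le4\rho\le4d_B\le4t$.

\emph{(b) The lower bound.} Put $\sigma=|\alpha|+|\beta|$. We have $\rho\le1$, and $\sigma\le1/(2\pi)$ by the isoperimetric inequality. So the estimate is trivial for $\epsilon\ge1/100$, and we assume that $\epsilon<1/100$.

The values of $F_\alpha-F_\beta$ fill an interval $[m_-,m_+]$ of length $\epsilon$ which contains $0$. Let the diameter $D\ge1/\pi$ of $\alpha$ be attained at the parameters $a_0,a_1$. Move the tables by elements of $\SE(2)$ so that
\[
\alpha(a_0)=\beta(a_0)=0,\qquad\alpha(a_1)=(D,0),\qquad\beta(a_1)=(D',0),\quad D'\ge0 .
\]
Then $|D-D'|\le\epsilon$, and so $D'>3/10$. Write $\alpha=(x_\alpha,y_\alpha)$ and $\beta=(x_\beta,y_\beta)$. All four functions are bounded by $1/2$ in absolute value.

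Since $0\le F_\alpha+F_\beta\le1$, the function $F_\alpha^2-F_\beta^2$ also takes values in $[m_-,m_+]$. The identity $2\langle\alpha(q),\alpha(q')\rangle=F_\alpha(a_0,q)^2+F_\alpha(a_0,q')^2-F_\alpha(q,q')^2$ and its analogue for $\beta$ give
\begin{equation}\label{eq:gram}
\big|\langle\alpha(q),\alpha(q')\rangle-\langle\beta(q),\beta(q')\rangle\big|\le\epsilon .
\end{equation}
For $q'=a_1$ this reads $|Dx_\alpha-D'x_\beta|\le\epsilon$. Hence
\begin{equation}\label{eq:x}
|x_\alpha-x_\beta|\le\frac{3\epsilon}{2D}\le5\epsilon .
\end{equation}
Substituting \eqref{eq:x} into \eqref{eq:gram} gives $|y_\alpha(q)y_\alpha(q')-y_\beta(q)y_\beta(q')|\le6\epsilon$.

Put $u=y_\alpha-y_\beta$ and $v=y_\alpha+y_\beta$. For $X=u(q)v(q')$ and $Y=u(q')v(q)$, the last inequality yields $|X+Y|\le12\epsilon$. Used with equal arguments, it also yields $|XY|\le36\epsilon^2$. So $X^2\le12\epsilon|X|+36\epsilon^2$, whence $|X|\le15\epsilon$. Since $q,q'$ are arbitrary,
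\begin{equation}\label{eq:uv}
\|u\|_\infty\|v\|_\infty\le15\epsilon .
\end{equation}

We now use the orientation to bound $\|v\|_\infty$ from below. Each table contains a segment of the horizontal axis of length more than $3/10$. By convexity $|\alpha|\ge\frac3{20}\osc y_\alpha$, and likewise for $\beta$. Thus
\begin{equation}\label{eq:width}
\|u\|_\infty\le\osc y_\alpha+\osc y_\beta\le7\sigma .
\end{equation}
Both curves run counterclockwise, so integration by parts gives
\[
\sigma=-\int_{S^1}(y_\alpha x_\alpha'+y_\beta x_\beta')\,dq=-\int_{S^1}v\,x_\alpha'\,dq-\int_{S^1}y_\beta'\,(x_\alpha-x_\beta)\,dq .
\]
Here $\int|y_\beta'|\,dq=2\osc y_\beta$. By \eqref{eq:x} and \eqref{eq:width}, $\sigma\le\|v\|_\infty+70\epsilon\sigma$, and therefore $\|v\|_\infty\ge\frac3{10}\sigma$.

Now \eqref{eq:uv} gives $\sigma\|u\|_\infty\le50\epsilon$, and then \eqref{eq:width} gives $\|u\|_\infty^2\le350\epsilon$. Since $\rho\le\|u\|_\infty+5\epsilon$, we conclude that $\rho\sigma\le51\epsilon$ and $\rho^2\le701\epsilon$.
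\end{proof}

\section{Approximation of convex curves}\label{sec:completion}

\begin{definition}
Let $\K$ be the set of counterclockwise unit-speed parametrizations $S^1\to\R^2$ of boundaries of compact convex sets of perimeter $1$. We include segments of length $1/2$, traversed back and forth. Put $\AK=\K/\SE(2)$.
\end{definition}

The definitions of $F_\gamma$, $|\gamma|$, $d_0$ and $\rho$ make sense on $\K$, and $\rho$ is a metric on $\AK$.

\begin{theorem}\label{thm:completion}
\leavevmode
\begin{itemize}
\item[(a)] Every $\gamma\in\K$ is a uniform limit of billiard tables $\gamma_j$. Every such sequence is $d_B$-Cauchy, and $\psi_{\gamma_j}$ converges in $\overline{\BM}$ to an element $\psi_\gamma$ which depends only on the class of $\gamma$ in $\AK$.
\item[(b)] The identity $d_H(\psi_\alpha,\psi_\beta)=\osc(F_\alpha-F_\beta)$ and the inequalities \eqref{eq:twosided} hold for all $\alpha,\beta\in\K$.
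\item[(c)] The map $\gamma\mapsto\psi_\gamma$ is a homeomorphism of $\AK$ onto the closure of the set of billiard ball maps in $\overline{\BM}$. This closure is compact, and its diameter equals $1$.
\end{itemize}
\end{theorem}

We use the following standard fact.

\begin{lemma}\label{lem:closure}
The set $\K$ is the $d_0$-closure of $\B$, and $(\AK,\rho)$ is compact.
\end{lemma}

\begin{proof}
Let tables $\gamma_j$ converge uniformly to $\gamma$. Then $\gamma$ is $1$-Lipschitz, and the convex hulls of $\gamma_j$ converge in the Hausdorff metric to the convex hull $K$ of $\gamma$. By continuity of the perimeter, $K$ has perimeter $1$. If $K$ is a segment, then $\gamma$ visits both ends, so it runs back and forth at unit speed. Otherwise $\gamma$ is a loop of degree one in $\partial K$, a circle of length $1$. Being $1$-Lipschitz, it is monotone and has unit speed. In both cases $\gamma\in\K$.

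Conversely, let $\gamma\in\K$ have support function $h$. Then $h+h''$ is a non-negative measure of mass $1$. Convolving $h$ with a smooth positive approximate identity gives tables whose convex hulls converge to that of $\gamma$. By the Arzel\`a--Ascoli theorem and the first paragraph, a subsequence converges uniformly to $\gamma(\cdot+r)$ for some $r$. It remains to shift the parameter. Compactness of $\AK$ also follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Part (a) follows from Lemma~\ref{lem:closure}, Theorem~\ref{thm:dB} and the inequality $d_H\le4\rho$. Part (b) follows from Theorems~\ref{thm:main} and \ref{thm:compare} by passing to the limit, since $F_\gamma$, $|\gamma|$ and $\rho$ are continuous with respect to $d_0$.

By (b), the map $\AK\to\overline{\BM}$ is continuous and injective. As $\AK$ is compact, it is a homeomorphism onto a closed set, in which the billiard ball maps are dense. Since $0\le F_\gamma\le1/2$, the diameter of this set is at most $1$. For $\alpha(q)=(\dist(q,\Z),0)$ and $\beta=\alpha(\cdot+\frac14)$, the function $F_\alpha-F_\beta$ equals $\frac12$ at $(0,\frac12)$ and $-\frac12$ at $(\frac14,\frac34)$. So the diameter equals $1$.
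\end{proof}

Part (a) answers \cite[Question 6.7]{BKOP}. The point of $\overline{\BM}$ attached to a marked polygon $\eta$ in \cite[Theorem 4.2]{BKOP} is a limit along tables that converge uniformly to $\eta$, up to rigid motions. Hence it is our $\psi_\eta$, and the next statement answers \cite[Questions 6.1 and 6.2]{BKOP}.

\begin{corollary}
The map $\eta\mapsto\psi_\eta$ is injective on marked convex polygons of perimeter $1$, taken modulo $\SE(2)$. For polygons with given numbers of vertices, $d_H(\psi_\eta,\psi_\zeta)$ is a semi-algebraic function of the vertices and the marked points.
\end{corollary}

\begin{proof}
Injectivity is contained in Theorem~\ref{thm:completion}(c). The point $\eta(q)$ is a semi-algebraic function of the vertices, the marked point and $q\in[0,1]$. Hence $F_\eta(q,Q)-F_\zeta(q,Q)$ is semi-algebraic in all its arguments. By the Tarski--Seidenberg theorem \cite{BCR}, so are its maximum and minimum over $(q,Q)\in[0,1]^2$.
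\end{proof}

Thin polygons show that the lower bound in \eqref{eq:twosided} has the right order.

\begin{proposition}\label{prop:thin}
For all small $t>0$ there are billiard tables $\alpha,\beta$ with $\rho(\alpha,\beta)\ge t/10$ and $d_H(\psi_\alpha,\psi_\beta)\le Ct^2$, where $C$ does not depend on $t$.
\end{proposition}

\begin{proof}
Put $x(q)=\dist(q,\Z)$ and $k(x)=\min(x,\frac12-x)$. Define a rhombus and a triangle by
\[
\alpha^0(q)=\big(x(q),\mp t\,k(x(q))\big),\qquad\beta^0(q)=\alpha^0(q)+\big(0,t\,k(x(q))\big),
\]
with the minus sign for $q\in[0,\frac12]$ and the plus sign for $q\in[\frac12,1]$. Corresponding chords of these curves have the form $(\xi,\eta)$ and $(\xi,\eta')$, where $|\eta-\eta'|\le t|\xi|$ and $|\eta|,|\eta'|\le t/2$. They coincide if $\xi=0$. Otherwise their lengths differ by at most $|\eta^2-\eta'^2|/(2|\xi|)\le t^2/2$.

On the other hand, the vector $\gamma(0)-2\gamma(\frac14)+\gamma(\frac12)$ vanishes for $\gamma=\beta^0$ and has length $t/2$ for $\gamma=\alpha^0$. Therefore $d_0(\alpha^0,E\beta^0)\ge t/8$ for all $E\in\SE(2)$.

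The speeds of both curves lie in $[1,1+2t^2]$. So rescaling them to length $1$ and reparametrizing by arc length moves them by $O(t^2)$. By Lemma~\ref{lem:closure} there are tables $\alpha,\beta$ within $O(t^2)$ of $\alpha^0,\beta^0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Billiards in higher dimensions}\label{sec:lines}

So far we have identified the phase spaces of different tables by arc length. This has no counterpart in higher dimensions, but all billiards in $\R^n$, $n\ge2$, act on the space of oriented lines. We identify this space with $U=T^*S^{n-1}$, so that now $a=\infty$. The line through $z$ with unit direction $u$ corresponds to $(u,-\pi_uz)$, where $\pi_u$ is the orthogonal projection onto $u^\perp$. We call a path \emph{Hamiltonian} if it is generated by a function which tends to zero at infinity, uniformly in $s$, and we define $d_H$ as before.

Let $K\subset\R^n$ be a convex body with smooth boundary of positive Gauss curvature, and let $h_K\colon\R^n\to\R$ be its support function. The billiard map $T_K$ reflects a line that meets the interior of $K$ at the point where it leaves $K$, and fixes all other lines. On the former lines it is generated by $h_K(u-v)$, where $u$ and $v$ are the directions before and after the reflection. This generating function is due to Bialy and Mironov \cite{BM} in the plane and to Bialy \cite{Bialy} in general.

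The map $T_K$ is not smooth at the lines tangent to $K$, so we modify it at grazing angles.

\begin{definition}
For $0<\epsilon\le1$, an \emph{$\epsilon$-profile} is a continuous, concave, non-decreasing function $\chi\colon[0,2]\to[0,\epsilon]$ which is smooth on $(0,2]$, is constant on $[\epsilon,2]$, and satisfies $\chi(0)=0$ and $\chi'(t)\to\infty$ as $t\to0$. Put
\[
F_{K,\chi}(u,v)=h_K(u-v)+\chi(\|u-v\|),\qquad u,v\in S^{n-1}.
\]
\end{definition}

Denote by $\ex(K,L)=\max_{x\in K}\dist(x,L)$ the one-sided Hausdorff distance.

\begin{theorem}\label{thm:lines}
Let $K,L$ be as above, and let $\chi$ be an $\epsilon$-profile.
\begin{itemize}
\item[(a)] $F_{K,\chi}$ is a twist function for $T^*S^{n-1}$. The corresponding symplectomorphism $T_{K,\chi}$ agrees with $T_K$ on all lines whose direction $T_K$ changes by at least $\epsilon$. As $\epsilon\to0$, it converges to $T_K$ uniformly on compact sets.
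\item[(b)] We have
\[
d_H(T_{K,\chi},T_{L,\chi})=2\big(\ex(K,L)+\ex(L,K)\big),
\]
and the path $T_{(1-s)K+sL,\chi}$ has exactly this length.
\item[(c)] As $\epsilon\to0$, the maps $T_{K,\chi}$ converge in the Hofer completion to an element $\mathbf T_K$ which does not depend on the profiles. The map $K\mapsto\mathbf T_K$ extends continuously to all non-empty compact convex sets, and
\[
d_H(\mathbf T_K,\mathbf T_L)=2\big(\ex(K,L)+\ex(L,K)\big).
\]
\end{itemize}
\end{theorem}

Here we complete the set of maps that can be joined to some $T_{K,\chi}$ by a Hamiltonian path. The proof shows that this set does not depend on $K$ and $\chi$.

\begin{proof}
\emph{(a) The twist conditions.} For $u\ne v$ put
\[
t=\|u-v\|,\qquad\nu=\frac{u-v}t,\qquad z=\nabla h_K(\nu)+\chi'(t)\,\nu .
\]
Then $\langle u,\nu\rangle=t/2$, and $v$ is the reflection of $u$ in $\nu^\perp$. For $F=F_{K,\chi}$ we have $d_uF=\pi_uz$ and $d_vF=-\pi_vz$. So $\ell_F^-(u,v)$ and $\ell_F^+(u,v)$ are the lines through $z$ with directions $u$ and $v$.

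Fix $u$. The points $v\ne u$ are smoothly parametrized by $y\in u^\perp$ through $\nu=(u+y)/\sqrt{1+\|y\|^2}$. In this coordinate
\[
\pi_uz=\nabla_y\big[h_K(u+y)\big]+\chi'\!\left(\frac2{\sqrt{1+\|y\|^2}}\right)\frac y{\sqrt{1+\|y\|^2}} .
\]
The first term is bounded. Its derivative is positive definite, because the Hessian of $h_K$ at $u+y$ is non-negative with kernel $\R(u+y)$. The second term is a smooth outward radial field whose length is non-decreasing in $\|y\|$ and tends to infinity. So its derivative is symmetric and non-negative. Hence $y\mapsto\pi_uz$ is a proper map of $u^\perp$ with positive definite derivative, and therefore a diffeomorphism. This proves (T1) for $\ell_F^-$. For $\ell_F^+$, fix $v$ and repeat the argument with $-v$ in place of $u$. Finally, if $r=\dist(u,v)$, then $t=2\sin(r/2)$, and the derivative in (T2) equals $\chi'(t)\cos(r/2)+O(1)$. It tends to infinity as $r\to0$.

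If $t\ge\epsilon$, then $z=\nabla h_K(\nu)$ is the point of $\partial K$ with outer normal $\nu$. So $T_{K,\chi}=T_K$ on $\ell_F^-(\{t\ge\epsilon\})$, which is the set of lines whose direction $T_K$ changes by at least $\epsilon$. Each of the two maps turns any other line through an angle $O(\epsilon)$ about one of its points. For $T_K$ this point lies in $K$, unless the line is fixed. For $T_{K,\chi}$ it is $z$, and $\langle z,u\rangle$ is bounded because $t\chi'(t)\le\chi(t)\le1$. Thus, on any compact set, both maps move these lines by $O(\epsilon)$.

\emph{(b) The distance.} A convex combination of $F_{K,\chi}$ and $F_{L,\tilde\chi}$ is a function of the same form, since $(1-s)h_K+sh_L=h_{(1-s)K+sL}$. So Theorem~\ref{thm:twist} gives
\begin{equation}\label{eq:lines}
d_H(T_{K,\chi},T_{L,\tilde\chi})=\osc\,(F_{K,\chi}-F_{L,\tilde\chi}),
\end{equation}
and the linear path is minimizing. Now let $\tilde\chi=\chi$. The differences $u-v$ fill the closed ball of radius $2$. By homogeneity, the maximum of $h_K-h_L$ on this ball is
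\[
2\max\Big(0,\ \max_{S^{n-1}}(h_K-h_L)\Big)=2\ex(K,L).
\]
Likewise, the minimum is $-2\ex(L,K)$.

\emph{(c) The limit.} If $\tilde\chi$ is an $\tilde\epsilon$-profile, then \eqref{eq:lines} gives $d_H(T_{K,\chi},T_{K,\tilde\chi})\le\epsilon+\tilde\epsilon$. So $\mathbf T_K$ is well defined, and the formula follows from (b). It extends by continuity, since smooth bodies of positive curvature are dense in the Hausdorff metric.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The minimizing path in Theorem~\ref{thm:main} consists of twist maps, which need not be billiard ball maps. Let $\widehat d$ be the distance obtained by allowing only paths of billiard ball maps. By \cite[Remark 3.2]{BKOP} and Theorem~\ref{thm:dB}, $d_H\le\widehat d\le56\rho$. By Theorem~\ref{thm:compare}, $\widehat d$ and $d_H$ are therefore bi-Lipschitz equivalent on tables of area bounded below. This argument fails for thin tables.

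\begin{question}
Is there a constant $C$ such that $\widehat d\le C\,d_H$ for all pairs of tables?
\end{question}

In Theorem~\ref{thm:lines} the element $\mathbf T_K$ is constructed from a particular class of smoothings of $T_K$. We have not shown that other smoothings lead to the same element.

\begin{question}
Suppose that a Hofer--Cauchy sequence of symplectomorphisms, each joined to $T_{K,\chi}$ by a Hamiltonian path, converges to $T_K$ uniformly on compact sets. Is its Hofer limit $\mathbf T_K$?
\end{question}

Finally, we have not addressed Questions 6.3--6.6 of \cite{BKOP}, which concern $\gamma$-supports, limiting dynamics, barcodes and compactly supported approximations. Theorem~\ref{thm:completion} does show that the point $\psi_\eta\in\overline{\BM}$ determines the marked polygon $\eta$ up to a rigid motion, so passing to the Hofer completion loses no information about its billiard.

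\begin{thebibliography}{99}

\bibitem{BKOP}
M.~Berezovik, K.~Kliakhandler, Y.~Ostrover, and L.~Polterovich.
\newblock Billiards and Hofer's geometry.
\newblock arXiv:2507.04767, 2025.

\bibitem{Bialy}
M.~Bialy.
\newblock Gutkin billiard tables in higher dimensions and rigidity.
\newblock {\em Nonlinearity}, 31:2281--2293, 2018.

\bibitem{BM}
M.~Bialy and A.~E. Mironov.
\newblock Angular billiard and algebraic Birkhoff conjecture.
\newblock {\em Advances in Mathematics}, 313:102--126, 2017.

\bibitem{BP}
M.~Bialy and L.~Polterovich.
\newblock Geodesics of Hofer's metric on the group of Hamiltonian diffeomorphisms.
\newblock {\em Duke Mathematical Journal}, 76:273--292, 1994.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem{Chekanov}
Yu.~V. Chekanov.
\newblock Critical points of quasi-functions and generating families of Legendrian manifolds.
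\newblock {\em Functional Analysis and Its Applications}, 30:118--128, 1996.

\bibitem{CN}
V.~Chernov and S.~Nemirovski.
\newblock Legendrian links, causality, and the Low conjecture.
\newblock {\em Geometric and Functional Analysis}, 19:1320--1333, 2010.

\bibitem{CFP}
V.~Colin, E.~Ferrand, and P.~Pushkar.
\newblock Positive isotopies of Legendrian submanifolds and applications.
\newblock {\em International Mathematics Research Notices}, 2017(20):6231--6254, 2017.

\bibitem{Hofer}
H.~Hofer.
\newblock On the topological properties of symplectic maps.
\newblock {\em Proceedings of the Royal Society of Edinburgh Section A}, 115:25--38, 1990.

\bibitem{ISM}
R.~Iturriaga and H.~S\'anchez-Morgado.
\newblock A minimax selector for a class of Hamiltonians on cotangent bundles.
\newblock {\em International Journal of Mathematics}, 11, 2000. arXiv:math/9911036.

\bibitem{Jouk}
T.~Joukovskaia.
\newblock {\em Singularit\'es de minimax et solutions faibles d'\'equations aux d\'eriv\'ees partielles}.
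\newblock Thesis, Universit\'e Paris 7, 1993.

\bibitem{Mil}
D.~Milinkovi\'c.
\newblock Geodesics on the space of Lagrangian submanifolds in cotangent bundles.
\newblock {\em Proceedings of the American Mathematical Society}, 129:1843--1851, 2001.

\bibitem{Schneider}
R.~Schneider.
\newblock {\em Convex Bodies: The Brunn--Minkowski Theory}.
\newblock Cambridge University Press, 2nd edition, 2013.

\bibitem{Siburg}
K.~F. Siburg.
\newblock New minimal geodesics in the group of symplectic diffeomorphisms.
\newblock {\em Calculus of Variations and Partial Differential Equations}, 3:299--309, 1995.

\bibitem{Sikorav}
J.-C. Sikorav.
\newblock Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne.
\newblock {\em Commentarii Mathematici Helvetici}, 62:62--73, 1987.

\bibitem{Theret}
D.~Th\'eret.
\newblock A complete proof of Viterbo's uniqueness theorem on generating functions.
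\newblock {\em Topology and its Applications}, 96:249--266, 1999.

\bibitem{Viterbo}
C.~Viterbo.
\newblock Symplectic topology as the geometry of generating functions.
\newblock {\em Mathematische Annalen}, 292:685--710, 1992.

\end{thebibliography}

\end{document}
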